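\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\no}{\texttt{no}}

\begin{document}

\begin{frontmatter}

\title{Popular matchings with weighted voters via proposals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a bipartite graph whose vertices rank their neighbors strictly and
carry voting weights. A matching is \emph{popular} if no other matching beats
it in a weighted majority vote. Heeger and Cseh proved that if the weights are
$c>3$ on one side and~$1$ on the other, then linear time suffices to find a
largest popular matching or to decide that there is none.

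We give a short proof of this theorem that assumes only the duality theorem for
bipartite matchings. Each vertex of weight~$1$ proposes along a list that can be
read off from the preferences. The decomposition into paths and cycles, the
dynamic program on trees, and the classification of witnesses on the components
in the original proof are no longer needed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

When the participants of a matching market have to agree on an outcome, they can
compare any two matchings by a vote. A matching that loses none of these votes
is called popular. If both sides of the market have strict preferences and all
votes count equally, then every stable matching is popular~\cite{Gar75}, so a
popular matching always exists~\cite{GS62}.

The two sides often play different roles, as applicants and posts do, and one
may wish to give one of them more influence. Suppose that the votes of one side
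count $c$ times and those of the other side count once. Now a popular matching
need not exist. Heeger and Cseh~\cite{HC24} showed that deciding existence is
NP-complete for $1<c\le 2$. Their main result is that for $c>3$, a popular
matching of maximum cardinality can be found in linear time whenever there is
one. This paper gives a simpler proof of that result, including the cardinality
guarantee and the running time.

\subsection{Related work}

Abraham et al.~\cite{AIKM07} characterized popular matchings when only one side
votes. Voting weights were added to that model by Mestre~\cite{Mes14}, and
Iwamasa et al.~\cite{IKMT26} recently extended his result to matroids. For
two-sided preferences and unit weights, popularity is certified by a dual
solution with entries in $\{-1,0,1\}$, called a witness~\cite{KMN11,Kav16}.
Kavitha computed a largest popular matching by proposals on two
levels~\cite{Kav14}. She also used proposals in a doubled graph to find a largest
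matching that is popular both when everybody votes and when only one side
votes~\cite{Kav20}.

The only earlier proof for $c>3$ that we know of is the one
in~\cite[Section~5]{HC24}. It first restricts the values of a witness by a
perturbation argument. It then shrinks the set of usable edges to disjoint paths
and cycles, with the help of a dynamic program on trees. Next, separate case
analyses for single edges, paths, and cycles yield up to four witnesses per
component and a dominance order on them. Finally, these local witnesses are
dismissed one at a time until they fit together.

\subsection{Structure of the paper and our contribution}

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:wit} derives the
standard witness. In Section~\ref{sec:alg} we round a witness to three levels
and prove the theorem. Section~\ref{sec:open} discusses the remaining weights,
and the Appendix contains an example.

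Two observations let us work with single vertices instead of components. First,
the partner of a vertex on level~$0$ is known in advance
(Lemma~\ref{lem:default}). This gives each vertex of weight~$1$ an explicit,
suitably ordered list of states. Second, a counting argument shows that a vertex
that is left without a proposal must be on level~$0$ (Lemma~\ref{lem:count}).
These two lemmas replace the decomposition, the dynamic program, and the
analysis of the components.

Several other ideas come from Heeger and Cseh~\cite{HC24}, and we prove them
anew in the form we need. Lemma~\ref{lem:witness} is their witness theorem.
Lemma~\ref{lem:levels} merges and sharpens their restriction of the witness
values and their link to the characterization of Abraham et al. Trying level~$0$
last, Rule~1 below, and the parity argument that justifies it are adapted from
their weak dominance and their final stage. Our counting argument is in the
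spirit of the proof that all stable matchings cover the same
vertices~\cite{GS85}.

\section{Preliminaries}
\label{sec:prel}

We set up the problem and state the one result that we use without proof.

\subsection{Notation and popularity}

Let $G=(A\cup B,E)$ be a bipartite graph with $n$ vertices and $m$ edges, and
let $V=A\cup B$. We call the vertices in~$A$ \emph{agents} and those in~$B$
\emph{posts}. Throughout, agents have weight $w(a)=c>3$ and posts have weight
$w(b)=1$. Isolated vertices never affect a vote, so we assume that there are
none.

Each vertex~$v$ has a strict order~$\succ_v$ on $N(v)\cup\{\bot\}$. Here $N(v)$
is the set of its neighbors, and $\bot$, which stands for being unmatched, comes
last. We write $M(v)\in N(v)\cup\{\bot\}$ for the partner of~$v$ in a
matching~$M$. Let $\vote_v(x,y)$ be $1$ if $x\succ_v y$, $0$ if $x=y$, and $-1$
if $y\succ_v x$. A matching~$M$ is \emph{popular} if every matching~$M'$
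satisfies
\[
 \Delta_w(M',M):=\sum_{v\in V} w(v)\,\vote_v(M'(v),M(v))\le 0 .
\]

Following Abraham et al.~\cite{AIKM07}, let $f(a)$ be the first choice of
agent~$a$, let $F:=\{f(a):a\in A\}$, and let $s(a)$ be the element of
$(N(a)\setminus F)\cup\{\bot\}$ that $a$ likes best.

\subsection{Matching duality}

\begin{theorem}[Egerv\'ary; see {\cite[Theorem~17.1]{Sch03}}]\label{thm:eger}
 Let $g\colon E\to\mathbb{R}_{\ge0}$. A matching~$M$ of the bipartite graph~$G$
 maximizes $g(M):=\sum_{e\in M}g(e)$ if and only if there is a vector
 $z\in\mathbb{R}_{\ge0}^V$ that vanishes on the unmatched vertices and satisfies
 $z_a+z_b\ge g(\{a,b\})$ for all $\{a,b\}\in E$, with equality on~$M$.
\end{theorem}

\section{Witnesses}
\label{sec:wit}

The following vector~$p$ is the witness of~\cite{KMN11,HC24}, with its sign
reversed on~$A$.

\begin{lemma}\label{lem:witness}
 A matching~$M$ is popular if and only if there is a vector $p\in[-1,c]^V$ such
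 that
 \begin{itemize}
  \item[\textup{(W1)}] $p_a=p_b$ for all $\{a,b\}\in M$, and $p_v=0$ for all
  unmatched~$v$;
  \item[\textup{(W2)}] $p_b-p_a\ge c\cdot\vote_a(b,M(a))+\vote_b(a,M(b))$ for all
  $\{a,b\}\in E$.
 \end{itemize}
\end{lemma}

\begin{proof}
 Put $\mu_v:=w(v)$ if $M$ matches~$v$, and $\mu_v:=0$ otherwise. The number
 $\mu_v+w(v)\vote_v(x,M(v))$ is non-negative, and it is zero for $x=\bot$. Let
 $g(\{a,b\})$ be $\mu_a+\mu_b$ plus the right-hand side of~(W2). Then $g\ge0$
 and $g(M')=\sum_v\mu_v+\Delta_w(M',M)$ for every matching~$M'$. Hence $M$ is
 popular if and only if it maximizes~$g$. The substitution $z_a=\mu_a-p_a$,
 $z_b=\mu_b+p_b$ turns the conditions of Theorem~\ref{thm:eger} into (W1), (W2),
 and $-1\le p_b=p_a\le c$ for all $\{a,b\}\in M$.
\end{proof}

\section{Algorithm for weights $c>3$ and $1$}
\label{sec:alg}

We first bring witnesses into a form that does not involve~$c$. Afterwards we
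search for a matching together with a witness of this form.

\subsection{Structure of witnesses}

A \emph{state} of a vertex~$v$ is a pair $(k,x)$ of a \emph{level}
$k\in\{-1,0,1\}$ and a partner $x\in N(v)\cup\{\bot\}$. If $\sigma=(k,x)$ is a
state of a post~$b$, then its \emph{price} for an agent $a\in N(b)$ is
\[
 \pi_a(\sigma):=\begin{cases}
   k-1 & \text{if } a\succeq_b x,\\
   k+1 & \text{otherwise.}
 \end{cases}
\]
A conflict arises when a post is too cheap for an agent that is placed
elsewhere. Precisely, a state $(k,x)$ of an agent~$a$ \emph{conflicts} with a
state~$\sigma$ of a post $b\in N(a)$ if
\begin{itemize}
 \item[(C1)] $b\succ_a x$ and $\pi_a(\sigma)<k+1$, or
 \item[(C2)] $x=f(a)$, $b\notin F$, and $\pi_a(\sigma)<k-1$.
\end{itemize}

\begin{definition}
 A matching~$M$ and a vector $\ell\in\{-1,0,1\}^V$ give each vertex~$v$ the state
 $(\ell_v,M(v))$. The pair $(M,\ell)$ is a \emph{solution} if
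 \begin{itemize}
  \item[\textup{(S1)}] $M(a)\in\{f(a),s(a)\}$ for all $a\in A$, and all posts
  in~$F$ are matched;
  \item[\textup{(S2)}] partners have equal levels, and unmatched vertices have
  level~$0$;
  \item[\textup{(S3)}] no two of these states conflict.
 \end{itemize}
\end{definition}

For an edge $\{a,b\}\notin M$, write $\beta_{ab}:=\vote_b(a,M(b))\in\{-1,1\}$.
The state of~$b$ has price $\ell_b-\beta_{ab}$ for~$a$, so (S3) says that
\begin{align}
 \ell_b-\ell_a&\ge\beta_{ab}+1 &&\text{if } b\succ_a M(a),\label{eq:up}\\
 \ell_b-\ell_a&\ge\beta_{ab}-1 &&\text{if } M(a)=f(a)\text{ and } b\notin F.
 \label{eq:down}
\end{align}

\begin{lemma}\label{lem:levels}
 A matching~$M$ is popular if and only if $(M,\ell)$ is a solution for
 some~$\ell$.
\end{lemma}

\begin{proof}
 Let $U$ consist of the posts in~$F$ and the agents matched to them. The idea is
 to shift the witness by $c-1$ on~$U$.

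 Let $M$ be popular, with $p$ as in Lemma~\ref{lem:witness}. Say that $a$
 \emph{envies}~$b$ if $b\succ_a M(a)$. In this case $p_b-p_a\ge c-1$ by~(W2), and
 therefore
 \begin{equation}\label{eq:gap}
  p_a\le 1<c-2\le p_b .
 \end{equation}
 By (W1) and~\eqref{eq:gap}, an envied post is matched, and its partner envies no
 post. So every envied post is the first choice of its partner, and in particular
 lies in~$F$. As $f(a)$ is either matched to~$a$ or envied by~$a$, every post
 in~$F$ is matched to an agent that ranks it first. Thus, if $M(a)\neq f(a)$, then
 $M(a)\notin F$, while all posts that $a$ envies lie in~$F$. This means
 $M(a)=s(a)$ and proves~(S1).

 Put $q_v:=\max\{p_v-(c-1),-1\}$ for $v\in U$, and $q_v:=p_v$ otherwise. An agent
 outside~$U$ envies its first choice, and a post outside~$U$ is unmatched or
 matched to such an agent. Hence $q\in[-1,1]^V$ by~\eqref{eq:gap}. We check
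 \eqref{eq:up} and~\eqref{eq:down} for~$q$, using~(W2). In~\eqref{eq:up} we have
 $a\notin U$ and $b\in U$, so
 \[
  q_b-q_a\ge p_b-p_a-(c-1)\ge\beta_{ab}+1 .
 \]
 In~\eqref{eq:down} we have $a\in U$ and $b\notin U$. If $q_a=-1$, then
 $q_b-q_a\ge0\ge\beta_{ab}-1$. Otherwise
 \[
  q_b-q_a=p_b-p_a+(c-1)\ge\beta_{ab}-1 .
 \]
 The right-hand sides are integers, so $\ell_v:=\lfloor q_v\rfloor$ satisfies
 \eqref{eq:up} and~\eqref{eq:down} as well. It satisfies (S2) by~(W1).

 Conversely, let $(M,\ell)$ be a solution. Put $p_v:=\ell_v+c-1$ for $v\in U$, and
 $p_v:=\ell_v$ otherwise. Then $p\in[-1,c]^V$, (W1) holds, and (W2) holds on~$M$.
 By~(S1), the edges in~\eqref{eq:up} have $a\notin U$ and $b\in U$, and those
 in~\eqref{eq:down} have $a\in U$ and $b\notin U$, so these inequalities turn
 into~(W2). Every remaining edge has $M(a)\succ_a b$, and it has $a\notin U$ or
 $b\in U$. It satisfies (W2) because $p_b-p_a\ge-2>1-c$.
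\end{proof}

Next we define a \emph{default partner} $d(v)$ for every vertex~$v$. It depends
only on the preferences.
\begin{itemize}
 \item For $b\in F$, let $d(b)$ be the agent that $b$ likes best among those with
 $f(a)=b$. We call this agent a \emph{leader}.
 \item For $a\in A$, let $d(a):=f(a)$ if $a$ is a leader, and $d(a):=s(a)$
 otherwise.
 \item For $b\in B\setminus F$, let $d(b)$ be the agent that $b$ likes best among
 those with $d(a)=b$. If there is no such agent, let $d(b):=\bot$.
\end{itemize}

\begin{lemma}\label{lem:default}
 In every solution $(M,\ell)$,
 \begin{itemize}
  \item[\textup{(a)}] each post~$b$ with $\ell_b\le0$ has $M(b)\succeq_b d(b)$, and
  \item[\textup{(b)}] each vertex~$v$ with $\ell_v=0$ has $M(v)=d(v)$.
 \end{itemize}
\end{lemma}

\begin{proof}
 Suppose that $b\in F$ is not matched to $d(b)$. By~(S1), $b$ and $d(b)$ prefer
 each other to their partners, so \eqref{eq:up} forces $\ell_b=1$ and
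 $\ell_{d(b)}=-1$. This proves (a) for $b\in F$. Applied to $b=f(a)$, it also
 shows that an agent~$a$ with $M(a)\ne d(a)$ is either a leader on level~$-1$, or
 a non-leader matched to $f(a)$ on level~$1$. This proves (b) for agents.

 Suppose that $b\notin F$ prefers $a:=d(b)$ to $M(b)$. Then $a$ is a non-leader
 with $M(a)\neq d(a)$, so \eqref{eq:down} gives $\ell_b\ge\ell_a=1$. This
 completes~(a). Finally, a post~$b$ on level~$0$ is unmatched or, by (b) for
 agents, matched to an agent~$a$ with $d(a)=b$. Hence $d(b)\succeq_b M(b)$, and
 (a) yields $M(b)=d(b)$.
\end{proof}

\subsection{The algorithm}

The algorithm has two stages. It lists the possible states of each post, and then
dismisses states until the first entries of the lists form a solution.

\subsubsection{Listing the states of a post}

An agent~$a$ is a \emph{candidate} of a post~$b$ if $b\in\{f(a),s(a)\}$. The list
$L(b)$ consists of three blocks, in this order:
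\begin{enumerate}
 \item the states $(1,a)$ for all candidates~$a$;
 \item the states $(-1,a)$ for all candidates $a\succeq_b d(b)$;
 \item the single state $(0,d(b))$.
\end{enumerate}
Within a block, agents that $b$ prefers come first. By (S1), (S2), and
Lemma~\ref{lem:default}, the state of~$b$ in any solution appears in $L(b)$.
Prices almost never rise along this list.

\begin{observation}\label{obs:mono}
 Let $\sigma$ precede $\tau$ in $L(b)$, and let $a\in N(b)$. Then
 $\pi_a(\tau)\le\pi_a(\sigma)+1$. If $\tau$ is not the last entry, then
 $\pi_a(\tau)\le\pi_a(\sigma)$.
\end{observation}

\begin{proof}
 Prices are at least~$0$ in the first block, at most~$0$ in the second, and at
 most~$1$ in the third. This settles the case that $\sigma$ is in the first block
 and $\tau$ is not. In all other cases, $b$ likes its partner in~$\sigma$ at least
 as much as its partner in~$\tau$. Then the price rises by at most as much as the
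 level, which rises by~$1$ if $\tau$ is last and by~$0$ otherwise.
\end{proof}

\subsubsection{Constructing a solution}

The \emph{current state} $\sigma_b$ of a post~$b$ is the first entry of $L(b)$ that
has not been dismissed. If $\sigma_b=(k,a)$ with $a\ne\bot$, then $b$
\emph{proposes} to~$a$ on level~$k$. Algorithm~\ref{alg:main} applies the following
two rules.
\begin{description}
 \item[Rule 1.] Suppose that $b$ proposes to~$a$ on level~$k$, and that the state
 $(k,b)$ of~$a$ conflicts with the current state of a post~$b'$. Dismiss
 $\sigma_b$ if $k\neq0$, and dismiss $\sigma_{b'}$ if $k=0$.
 \item[Rule 2.] Suppose that no post proposes to~$a$. If $b$ is a post such that
 $b=d(a)$ or the state $(0,d(a))$ of~$a$ conflicts with $\sigma_b$, then dismiss
 $\sigma_b$.
\end{description}

\begin{algorithm}[ht]
 \caption{Maximum-cardinality popular matching for $c>3$}\label{alg:main}
 \begin{algorithmic}[1]
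  \State Compute the list $L(b)$ of every post~$b$.
  \While{one of the rules applies}
   \State Apply Rule~1 once if possible; otherwise apply Rule~2 once.
   \If{all entries of some list have been dismissed}
    \State \textbf{return} \no
   \EndIf
  \EndWhile
  \State \textbf{return} $M^*:=\{\{a,b\}: b\text{ proposes to }a\}$
 \end{algorithmic}
\end{algorithm}

We say that a solution \emph{survives} as long as none of its states has been
dismissed. The next lemma is the reason for Rule~2.

\begin{lemma}\label{lem:count}
 Suppose that every post has a current state and Rule~1 does not apply. Then
 \begin{itemize}
  \item[\textup{(a)}] no agent has two proposals, and
  \item[\textup{(b)}] an agent~$a$ without a proposal has the state $(0,d(a))$ in
  every surviving solution.
 \end{itemize}
\end{lemma}

\begin{proof}
 (a) Assume that $f(a)$ and $s(a)$ propose to~$a$ on levels $k$ and~$k'$. Their
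 prices for~$a$ are $k-1$ and $k'-1$. If $k'<k$, then the state $(k,f(a))$ of~$a$
 conflicts with $\sigma_{s(a)}$ by~(C2). Otherwise $(k',s(a))$ conflicts with
 $\sigma_{f(a)}$ by~(C1). In both cases Rule~1 applies.

 (b) Fix a surviving solution $(M,\ell)$. Let $A'$ and $B'$ be the sets of agents
 and of posts with $\ell_v\neq0$. By~(S2), $|A'|=|B'|$. We show that every post
 in~$B'$ proposes to an agent in~$A'$. By~(a), all agents in~$A'$ then have a
 proposal, and (b) follows from Lemma~\ref{lem:default}(b).

 Let $b\in B'$, and let $\tau$ be its state in the solution. As $\tau$ has not been
 dismissed and is not last in $L(b)$, the post~$b$ proposes to some agent~$a$ on a
 level $k\in\{-1,1\}$, and Observation~\ref{obs:mono} gives
 \[
  \pi_a(\tau)\le\pi_a(\sigma_b)=k-1 .
 \]
 Assume that $a\notin A'$. Then $a$ has the state $(0,d(a))$ in the solution, and
 $d(a)\neq b$ by~(S2). This state does not conflict with~$\tau$. Since
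 $\pi_a(\tau)\le0$, condition~(C1) excludes $b=f(a)$. Hence $b=s(a)$ and
 $d(a)=f(a)$, so $a$ is a leader. Now (C2) requires $\pi_a(\tau)\ge-1$, and thus
 $k=1$. But $a$ is the best candidate of $f(a)$, so $\pi_a(\sigma_{f(a)})\le0$.
 The state $(1,b)$ of~$a$ therefore conflicts with $\sigma_{f(a)}$ by~(C1), and
 Rule~1 applies, a contradiction.
\end{proof}

\begin{lemma}\label{lem:safe}
 Every solution survives the whole run of Algorithm~\ref{alg:main}.
\end{lemma}

\begin{proof}
 Consider one step and a solution that has survived so far. We show that the
 solution does not use the state dismissed in this step.

 \textbf{Case 1:} Rule~1 with $k\neq0$. Assume that the solution uses $\sigma_b$,
 so that it gives~$a$ the state $(k,b)$. This state conflicts with $\sigma_{b'}$,
 but not with the state~$\tau$ of~$b'$ in the solution. Hence
 \[
  \pi_a(\sigma_{b'})<\theta\le\pi_a(\tau)
 \]
 for one of the even numbers $\theta\in\{k-1,k+1\}$. In particular
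 $\tau\ne\sigma_{b'}$, so $\sigma_{b'}$ precedes~$\tau$. Thus $\sigma_{b'}$ has
 level~$\pm1$, and its price is even as well. It follows that
 $\pi_a(\tau)\ge\pi_a(\sigma_{b'})+2$, contradicting Observation~\ref{obs:mono}.

 \textbf{Case 2:} Rule~1 with $k=0$. The only state left for~$b$ is $(0,a)$, so the
 solution gives~$a$ the state $(0,b)$. By~(S3), it does not use $\sigma_{b'}$.

 \textbf{Case 3:} Rule~2. The solution gives~$a$ the state $(0,d(a))$ by
 Lemma~\ref{lem:count}(b). If $b=d(a)$, then it gives~$b$ the state $(0,a)$, which
 is not $\sigma_b$ because $b$ does not propose to~$a$. Otherwise (S3) excludes
 $\sigma_b$.
\end{proof}

We can now prove the theorem of Heeger and Cseh.

\begin{theorem}\label{thm:main}
 Let $w(a)=c>3$ for all $a\in A$ and $w(b)=1$ for all $b\in B$. In $O(n+m)$ time,
 Algorithm~\ref{alg:main} returns a popular matching of maximum cardinality, or
 correctly reports that no popular matching exists.
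\end{theorem}

\begin{proof}
 \textbf{Correctness.} If a list runs out, then there is no solution by
 Lemma~\ref{lem:safe}, and so no popular matching by Lemma~\ref{lem:levels}.
 Otherwise the algorithm stops when neither rule applies, and $M^*$ is a matching
 by Lemma~\ref{lem:count}(a). Give both ends of each edge of~$M^*$ the level of the
 proposal, and give all other vertices level~$0$. Then (S2) holds, and every post
 is in its current state. Posts propose only to candidates, and posts in~$F$ always
 propose. An unmatched agent~$a$ has $d(a)=\bot$, as Rule~2 does not apply, and
 hence $s(a)=\bot$. This gives~(S1). A conflict would trigger Rule~1 at a matched
 agent and Rule~2 at an unmatched one, so (S3) holds. By Lemma~\ref{lem:levels},
 $M^*$ is popular.

 \textbf{Cardinality.} A post that is unmatched in~$M^*$ has only the state
 $(0,\bot)$ left. By Lemmas~\ref{lem:levels} and~\ref{lem:safe}, it is unmatched in
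 every popular matching. Thus no popular matching is larger than~$M^*$.

 \textbf{Running time.} We store with each edge its rank at both ends, and compute
 $f$, $s$, $d$, and the lists by a constant number of scans of the preferences. An
 agent is a candidate of at most two posts, so it occurs in at most six list
 entries. Hence there are $O(n)$ steps.

 Each rule is triggered by an edge, namely $\{a,b'\}$ in Rule~1 and $\{a,b\}$ in
 Rule~2. Whether an edge triggers a rule can be tested in constant time. The answer
 changes only when the proposals to its agent change, or when the current price of
 its post for this agent changes. For each rule we keep the triggering edges in a
 doubly linked list. When a post~$b$ moves from $(k,x)$ to $(k',x')$, it suffices to
 retest
 \begin{itemize}
  \item all edges at the agents in $\{x,x'\}$, and
  \item the edges $\{a,b\}$ with $x\succ_b a\succeq_b x'$ if $k=k'$, or all edges
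  at~$b$ if $k\ne k'$.
 \end{itemize}
 An edge is retested at most twelve times for the first reason. It is retested at
 most four times for the second: once within each of the first two blocks, and at
 the two changes of level. The total time is therefore $O(n+m)$.
\end{proof}

\section{Future directions}
\label{sec:open}

The assumption $c>3$ enters only in Lemma~\ref{lem:levels}, which also shows that
the set of popular matchings is the same for all such~$c$. Heeger and
Cseh~\cite{HC24} ask about the range $2<c\le3$. There the strict inequality
in~\eqref{eq:gap} fails, so our argument no longer prevents the partner of an envied
post from envying another post. They also ask about individual weights on~$A$, for
which the uniform shift by $c-1$ is not available. It would be interesting to know
whether lists with the property in Observation~\ref{obs:mono} exist in these
settings.

\appendix

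\section{An example run}

Consider the following preferences.
\[
\begin{array}{rl@{\qquad\qquad}rl}
 a_1: & b_1\succ b_2 & b_1: & a_1\succ a_3\succ a_2\\
 a_2: & b_1          & b_2: & a_1\\
 a_3: & b_3\succ b_1 & b_3: & a_4\succ a_3\\
 a_4: & b_3          &      &
\end{array}
\]
Here $F=\{b_1,b_3\}$, the leaders are $a_1$ and~$a_4$, and
$d(a_2)=d(a_3)=d(b_2)=\bot$. The lists are
\begin{align*}
 L(b_1)&=(1,a_1),\ (1,a_2),\ (-1,a_1),\ (0,a_1),\\
 L(b_2)&=(1,a_1),\ (-1,a_1),\ (0,\bot),\\
 L(b_3)&=(1,a_4),\ (1,a_3),\ (-1,a_4),\ (0,a_4).
\end{align*}
Table~\ref{tab:run} shows a run, during which $b_3$ stays in the state $(1,a_4)$.
The output is $\{\{a_1,b_1\},\{a_4,b_3\}\}$. The proposals in the third row form a
larger matching, but it is not popular: giving $b_1$ to~$a_3$ instead of~$a_2$ wins
the vote by $c+1$ to~$c$.

\begin{table}[ht]
 \centering
 \begin{tabular}{c|c||c|l|c}
  $\sigma_{b_1}$ & $\sigma_{b_2}$ & Rule & Conflict & Dismissed\\
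  \hline
  $(1,a_1)$  & $(1,a_1)$  & 1 & $(1,b_2)$ of $a_1$ with $\sigma_{b_1}$  & $\sigma_{b_2}$\\
  $(1,a_1)$  & $(-1,a_1)$ & 1 & $(1,b_1)$ of $a_1$ with $\sigma_{b_2}$  & $\sigma_{b_1}$\\
  $(1,a_2)$  & $(-1,a_1)$ & 2 & $(0,\bot)$ of $a_3$ with $\sigma_{b_1}$ & $\sigma_{b_1}$\\
  $(-1,a_1)$ & $(-1,a_1)$ & 1 & $(-1,b_2)$ of $a_1$ with $\sigma_{b_1}$ & $\sigma_{b_2}$\\
  $(-1,a_1)$ & $(0,\bot)$ & 2 & $(0,\bot)$ of $a_2$ with $\sigma_{b_1}$ & $\sigma_{b_1}$\\
  $(0,a_1)$  & $(0,\bot)$ & -- & none & --
 \end{tabular}
 \caption{A run of Algorithm~\ref{alg:main}.}
 \label{tab:run}
\end{table}

\end{document}
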